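\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A short proof of the characterization of shadowable entropy points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi proved that a shadowable point is an entropy point at some fixed scale exactly when chains from it reach a chain component which is neither a periodic orbit nor an odometer. We give a short, self-contained proof. Its main step sorts orbit segments by the times of their first and last visits to the cells of a finite partition. We also give a direct proof of the companion characterization of uniform entropy points.
\end{abstract}

\maketitle

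\section{Introduction}

{\em Shadowing} turns pseudo-orbits, which can be cut and glued freely, into true orbits, and is therefore a standard source of positive entropy \cite{LO,Moo}. Both notions have pointwise versions: the {\em shadowable points} of Morales \cite{M} and the {\em entropy points} of Ye and Zhang \cite{YZ}. Pointwise shadowing criteria for positive entropy appear in \cite{AR,K1}.

In \cite{K4}, Kawaguchi determined which shadowable points are entropy points at some fixed scale. The purpose of this note is to give a simpler proof of that result, Theorem 1.1 of \cite{K4}. We also reprove its companion, Theorem 1.2 of \cite{K4}. The independent part of \cite{K4} on h-expansiveness is not treated here. Our proofs start from the definitions, and references serve only for attribution and comparison.

Let us fix a compact metric space $(X,d)$ and a continuous map $f\colon X\to X$. The closed $\epsilon$-ball about $x$ is written $B_\epsilon(x)$.

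\begin{defi}
A {\em $\delta$-chain} of {\em length} $k\ge1$ from $x_0$ to $x_k$ is a sequence $(x_i)_{i=0}^k$ in $X$ whose errors $d(f(x_i),x_{i+1})$ are all at most $\delta$. It is a {\em $\delta$-cycle at $x_0$} when $x_k=x_0$. An infinite sequence $(x_i)_{i\ge0}$ with the same bound on its errors is a {\em $\delta$-pseudo orbit}.
\end{defi}

If $\delta$-chains from $x$ to $y$ exist for every $\delta>0$, we write $x\rightarrow y$. This relation is transitive. We abbreviate $x\rightarrow y\rightarrow x$ to $x\leftrightarrow y$. The classes of $\leftrightarrow$ in $\{x\colon x\rightarrow x\}$ are the {\em chain components}, and they form the set $\mathcal{C}(f)$. Those which are periodic orbits or odometers (see Section 2.1) form $\mathcal{C}_o(f)$, and the others form $\mathcal{C}_{no}(f)$. For $x\in X$, put
\[
C(x)=\{x\}\cup\{y\in X\colon x\rightarrow y\}.
\]

\begin{defi}
The set $Sh(f)$ of {\em shadowable points} consists of the points $x$ with the following property. To each $\epsilon>0$ there corresponds $\delta>0$ such that, whenever $(x_i)_{i\ge0}$ is a $\delta$-pseudo orbit starting at $x$, some $y\in X$ {\em $\epsilon$-shadows} it, that is, $\sup_{i\ge0}d(f^i(y),x_i)\le\epsilon$.
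\end{defi}

Put $d_n(y,z)=\max_{0\le i<n}d(f^i(y),f^i(z))$. A set is {\em $(n,r)$-separated} if its distinct points are at $d_n$-distance greater than $r$. With $s_n(f,K,r)$ the maximal size of such a subset of $K\subset X$, put
\[
h(f,K,r)=\limsup_{n\to\infty}\frac1n\log s_n(f,K,r),\qquad h(f,K)=\sup_{r>0}h(f,K,r).
\]

\begin{defi}
Let $r,c>0$. We write $x\in Ent_r(f)$ if $h(f,K,r)>0$ for every closed neighborhood $K$ of $x$, and $x\in Ent_{r,c}(f)$ if $h(f,K,r)\ge c$ for every such $K$.
\end{defi}

Our proof passes through the product map $F=f\times f$ on $X^2$ with the maximum metric. A $\delta$-chain of $F$ is a pair of $\delta$-chains of $f$ {\em of equal length}.

\begin{defi}
For $a,b\in X$, we write $a\sim b$ if $(a,a)\leftrightarrow(a,b)$ for the map $F$.
\end{defi}

The equivalence of (1) and (3) in the next theorem is Theorem 1.1 of \cite{K4}.

\begin{thm}
For every $x\in Sh(f)$, the following are equivalent:
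\begin{itemize}
\item[(1)] $x\in\bigcup_{r>0}Ent_r(f)$,
\item[(2)] $a\sim b$ for some $a\in C(x)$ and $b\ne a$,
\item[(3)] $\mathcal{C}_{no}(f|_{C(x)})\ne\emptyset$.
\end{itemize}
\end{thm}

\begin{rem}
The proof also identifies the scale. For $x\in Sh(f)$, with $\sup\emptyset=0$,
\[
\sup\{r>0\colon x\in Ent_r(f)\}=\sup\{d(a,b)\colon a\in C(x),\ a\sim b\}.
\]
\end{rem}

\begin{rem}
The hard implication is $(1)\implies(3)$. In \cite{K4}, it is proved by covering the part of $C(x)$ away from the chain recurrent set with wandering sets and counting the visits to them. Together with the chain stability of $C(x)$, this shows that chain continuity fails on the chain recurrent set of $f|_{C(x)}$. To pass from that set to a single component, the proof invokes a theorem of Auslander, Glasner and Weiss \cite{AGW} on zero-dimensional systems and two results of \cite{K3}.

We also compare an exponential count with a polynomial one, but we count something else: the first and last visits to every cell of an arbitrary fine partition (Lemma 3.1). This produces two separated cycles with a common base point, so the limit lies in a single component from the outset. Wandering sets, chain continuity, equicontinuity and the results of \cite{AGW,K3} are not needed.
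\end{rem}

\begin{rem}
The remaining ingredients are known. The relation $\sim$ and the odometer factor in Lemma 3.2 are due to Akin \cite[Exercises 8.22 and 9.18]{Ak} and Richeson and Wiseman \cite[Section 3]{RW}; we include a brief version of their construction. Shadowing free concatenations of two cycles is a standard device \cite{LO,Moo}, and it is applied to shadowable points in \cite[Lemma 2.2]{K5}.

The closest precedents of Lemma 3.1 that we know are the pigeonhole argument on the two ends of an orbit segment in the proof of \cite[Theorem 1.4]{K4}, and \cite[Lemma 3.3]{K2}, by which entropy pairs satisfy $\sim$. The latter does not yield $(1)\implies(2)$ when applied to $f|_{C(x)}$, since this map may have zero entropy under (1), as in the example of \cite[Section 3]{K5}. Lemma 3.1 is an analogue of the familiar fact that a finite directed graph with exponentially many paths has two different closed paths of equal length at some vertex.
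\end{rem}

The second assertion of the next theorem is Theorem 1.2 of \cite{K4}. Following \cite{YZ}, let $h(x,r)$ be the infimum of $h(f,K,r)$ over the closed neighborhoods $K$ of $x$.

\begin{thm}
Every $x\in Sh(f)$ satisfies $\sup_{r>0}h(x,r)=h(f,C(x))$. In particular, $x\in\bigcup_{r,c>0}Ent_{r,c}(f)$ if and only if $h(f,C(x))>0$.
\end{thm}

Section 2 recalls odometers and the elementary properties of chains. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4.

\section{Preliminaries}

\subsection{{\it Periodic orbits and odometers}}

Let $m=(m_k)_{k\ge1}$ be a sequence of positive integers with $m_k\mid m_{k+1}$ for all $k$. On the compact space
\[
X_m=\Big\{(z_k)_{k\ge1}\in\prod_{k\ge1}\mathbb{Z}/m_k\mathbb{Z}\colon z_{k+1}\equiv z_k\ (\mathrm{mod}\ m_k)\text{ for all }k\Big\},
\]
let $g_m$ add $1$ to every coordinate. The system $(X_m,g_m)$ is a periodic orbit if $m$ is bounded, and is called an {\em odometer} otherwise. Thus a chain component $C$ belongs to $\mathcal{C}_o(f)$ exactly when $f|_C$ is topologically conjugate to some $g_m$.

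\subsection{{\it Chains and chain components}}

Chains are concatenated by identifying the last term of one with the first term of the next, so that lengths add. The following facts are standard (see \cite{Ak,C}), and we prove them for completeness. They apply to $F$ as well as to $f$.

\begin{lem}
Let $x,y\in X$ and $C\in\mathcal{C}(f)$.
\begin{itemize}
\item[(1)] If there are $\delta_j$-chains from $x_j$ to $y_j$ with $\lim_j(x_j,y_j,\delta_j)=(x,y,0)$, then $x\rightarrow y$.
\item[(2)] If $\lim_ju_j=x$ and $\lim_jf^{i_j}(u_j)=y$, where $i_j\ge0$, then $y\in C(x)$.
\item[(3)] The sets $C(x)$ and $C$ are closed, and $f$ maps each of them into itself.
\item[(4)] Any $a,b\in C$ are joined by $\delta$-chains inside $C$ for every $\delta>0$.
\item[(5)] The chain components of $f|_{C(x)}$ are the chain components of $f$ that meet $C(x)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Replace the endpoints by $x$ and $y$, and use the continuity of $f$.

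(2) If $i_j=0$ infinitely often, then $y=x$. Otherwise (1) applies.

(3) Closedness follows from (1). Since $p\rightarrow f(p)$ for all $p$, it remains to see that $f(p)\rightarrow p$ for $p\in C$. Go twice around a $\delta$-cycle at $p$, drop the first term, and apply (1) as $\delta$ tends to $0$.

(4) Given $\eta>0$, all sufficiently fine chains from $a$ to $b$ stay within $\eta$ of $C$. Otherwise compactness and (1) would give $z\notin C$ with $a\rightarrow z\rightarrow b\rightarrow a$, which is absurd. Move each term of such a chain to a nearest point of $C$. By uniform continuity, this increases the errors by an amount that tends to $0$ with $\eta$.

(5) By transitivity, a component that meets $C(x)$ lies in $C(x)$. Hence, by (4), the relations $\leftrightarrow$ for $f$ and for $f|_{C(x)}$ agree on $C(x)$.
\end{proof}

\section{Proof of Theorem 1.1}

The proof rests on two lemmas, neither of which involves shadowing. The first is the main step.

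\begin{lem}
Let $K\subset X$ and $r,\delta>0$, and suppose $h(f,K,r)>0$. Then there are $a\in\bigcup_{i\ge0}f^i(K)$ and $b\in X$ with $d(a,b)>r$ such that some $\delta$-cycle of $F$ at $(a,a)$ passes through $(a,b)$.
\end{lem}

\begin{proof}
Partition $X$ into finitely many cells, say $M$, so that every cell $P$ satisfies $\operatorname{diam}P\le\min\{r,\delta\}$ and $\operatorname{diam}f(P)\le\delta$. Since $h(f,K,r)>0$, we can fix $n$ with
\[
s_n(f,K,r)>(n^2+1)^M.
\]
For $u\in K$ and each cell $P$, record the first and the last time $0\le i<n$ at which $f^i(u)\in P$, or record that there is no such time. At most $(n^2+1)^M$ records are possible. Hence two points $u,v\in K$ with the same record satisfy $d(f^i(u),f^i(v))>r$ for some $0\le i<n$.

Put $a=f^i(u)$ and $b=f^i(v)$. Let $P$ be the cell containing $a$, and let $s\le i\le t$ be the first and last times recorded for $P$. Both orbits are in $P$ at times $s$ and $t$, whereas $b\notin P$. Therefore $s<i<t$, and by the bounds on $\operatorname{diam}f(P)$ and $\operatorname{diam}P$,
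\[
(a,a),\ F^{s+1}(u,v),\ \dots,\ F^{t-1}(u,v),\ (a,a)
\]
is a $\delta$-cycle of $F$. It passes through $F^i(u,v)=(a,b)$.
\end{proof}

The second lemma recognizes periodic orbits and odometers by means of $\sim$ (cf.\ \cite[Section 3]{RW}).

\begin{lem}
A chain component $C$ belongs to $\mathcal{C}_{no}(f)$ if and only if $a\sim b$ for some distinct $a,b\in C$.
\end{lem}

\begin{proof}
Suppose $C\in\mathcal{C}_o(f)$, and identify $(C,f|_C)$ with $(X_m,g_m)$. Let $a,b\in C$ satisfy $a\sim b$. The chain component of $F$ containing $(a,a)$ and $(a,b)$ lies in $C^2$, so by Lemma 2.1(4) these two points are joined by arbitrarily fine chains inside $C^2$. For each $k$, the function $(y,z)\mapsto y_k-z_k$ on the compact set $C^2$ is locally constant and $F$-invariant, hence constant along sufficiently fine chains. Thus $a_k-b_k=0$ for all $k$, that is, $a=b$.

Now suppose $C\in\mathcal{C}_{no}(f)$, and fix $p\in C$. Let $S_k$ be the set of lengths of $1/k$-cycles at $p$. It is non-empty and closed under addition, so
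\[
S_k\subset S_k-S_k=m_k\mathbb{Z}
\]
for some $m_k\ge1$. As $S_{k+1}\subset S_k$, we have $m_k\mid m_{k+1}$. For $y\in C$, any $1/k$-chain from $p$ to $y$ and any $1/k$-chain from $y$ to $p$ combine into a cycle at $p$. So, modulo $m_k$, all chains of the first kind have the same length $\phi_k(y)$, and all chains of the second kind have length $-\phi_k(y)$.

The definition gives $\phi_{k+1}\equiv\phi_k$ and $\phi_k\circ f\equiv\phi_k+1\pmod{m_k}$. Also, $\phi_k$ is locally constant, because a $1/(2k)$-chain remains a $1/k$-chain when its last term is moved by at most $1/(2k)$. Hence $\phi=(\phi_k)_{k\ge1}\colon C\to X_m$ is continuous and $\phi\circ f=g_m\circ\phi$. Each $\phi_k$ is onto, so the compact set $\phi(C)$ is dense and thus equal to $X_m$. Since $\phi$ cannot be a conjugacy, $\phi(a)=\phi(b)$ for some distinct $a,b\in C$.

For each $k$, take $1/k$-chains from $p$ to $a$ and from $p$ to $b$. Their lengths differ by an element of $S_k-S_k$, so attaching suitable $1/k$-cycles at $p$ makes the lengths equal. The same holds for chains from $a$ and $b$ back to $p$. Therefore $(a,b)\leftrightarrow(p,p)\leftrightarrow(a,a)$, and $a\sim b$.
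\end{proof}

\begin{proof}[Proof of Theorem 1.1]
$(1)\implies(2)$. Let $x\in Ent_r(f)$. Lemma 3.1 with $K=B_{1/j}(x)$ and $\delta=1/j$ gives pairs $(a_j,b_j)$, $j\ge1$. Let $(a,b)$ be the limit of a convergent subsequence. Then $d(a,b)\ge r$, Lemma 2.1(2) gives $a\in C(x)$, and Lemma 2.1(1) for $F$ gives $a\sim b$.

$(2)\implies(1)$. We show that $x\in Ent_r(f)$ whenever $0<r<d(a,b)$. Given a closed neighborhood $K$ of $x$, choose $\epsilon>0$ with $B_\epsilon(x)\subset K$ and $r+2\epsilon<d(a,b)$, and let $\delta$ correspond to $\epsilon$ as in Definition 1.2. Since $a\sim b$, there are $\delta$-cycles $\alpha_0,\alpha_1$ at $a$, of a common length $k$, which are at $a$ and $b$ respectively at some time $0<i<k$. Since $a\in C(x)$ and $a\rightarrow a$, there is a $\delta$-chain $\beta$ from $x$ to $a$, say of length $l$. For each $w\in\{0,1\}^N$, the $\delta$-pseudo orbit
\[
\beta\,\alpha_{w_1}\cdots\alpha_{w_N}\,\alpha_0\alpha_0\cdots
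\]
is $\epsilon$-shadowed by a point $y_w\in K$. If $w_j\ne w'_j$, the orbits of $y_w$ and $y_{w'}$ are more than $r$ apart at time $l+(j-1)k+i$. Thus $s_{l+Nk}(f,K,r)\ge2^N$ for all $N$, and $h(f,K,r)\ge(\log2)/k>0$.

$(2)\iff(3)$. Looking at second coordinates, we see that $a\sim b$ implies $a\leftrightarrow b$. So (2) says that some chain component of $f$ meeting $C(x)$, and hence contained in it, has distinct points $a\sim b$. By Lemma 3.2 and Lemma 2.1(5), this is (3).
\end{proof}

\section{Proof of Theorem 1.2}

The lower bound below is essentially the argument of \cite[Lemma 3.1]{K4}. For the upper bound, \cite{K4} uses Misiurewicz's formula for entropy in terms of pseudo-orbits \cite{Mi}. We cut true orbits into blocks instead, in the manner of Bowen \cite{B}.

\begin{proof}[Proof of Theorem 1.2]
Since $x\in Ent_{r,c}(f)$ means $h(x,r)\ge c$, it suffices to prove that
\[
h(f,C(x),2r)\le h(x,r)\le h(f,C(x),r/3)\qquad\text{for all }r>0.
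\]

For the upper bound, fix $N\ge1$ and an $(N,r/3)$-separated set $E\subset C(x)$ of maximal size. The open $d_N$-balls of radius $r/2$ centered in $E$ cover $C(x)$. By Lemma 2.1(2) and compactness, their union contains $\bigcup_{i\ge0}f^i(K)$ for some closed neighborhood $K$ of $x$. For $u\in K$ and each $0\le j<\lceil n/N\rceil$, choose one of these balls containing $f^{jN}(u)$. Two points with the same choices are at $d_n$-distance less than $r$, so $s_n(f,K,r)\le|E|^{\lceil n/N\rceil}$. Hence
\[
h(x,r)\le h(f,K,r)\le\frac1N\log s_N(f,C(x),r/3),
\]
and we let $N$ tend to infinity.

For the lower bound, we may assume $h(f,C(x),2r)>0$. Given a closed neighborhood $K$ of $x$, choose $0<\epsilon\le r/2$ with $B_\epsilon(x)\subset K$, and let $\delta$ correspond to $\epsilon$ as in Definition 1.2. Split $C(x)$ into finitely many sets of diameter at most $\delta/2$. As $s_n(f,\cdot,2r)$ is subadditive, one of these sets, $A$, has $h(f,A,2r)=h(f,C(x),2r)$. In particular $A\ne\{x\}$, so there is a $\delta/2$-chain $(x_i)_{i=0}^l$ from $x$ to a point of $A$. For every $y\in A$,
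\[
(x_0,\dots,x_{l-1},y,f(y),f^2(y),\dots)
\]
is a $\delta$-pseudo orbit and is $\epsilon$-shadowed by a point of $K$. Consequently $s_{l+n}(f,K,r)\ge s_n(f,A,2r)$ for all $n$, and so $h(f,K,r)\ge h(f,C(x),2r)$. Taking the infimum over $K$ finishes the proof.
\end{proof}

\end{document}
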